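\documentclass[12pt,tightenlines,amsmath,amssymb,notitlepage]{revtex4-1}
\usepackage{bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\ave}[1]{\left\langle #1 \right\rangle}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hphi}{\hat{\varphi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Contact-number hyperuniformity in infinite dimensions:\\
force balance and full replica symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the contact-number structure factor $S_z(k)$ of jammed
harmonic spheres in dimension $d\to\infty$ by the replica method. The
only previous calculation is restricted to glass close packing (GCP)
and to one-step replica symmetry breaking. We show that it omits a
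displacement field that enforces force balance and contributes at
leading order. Including this field, we obtain the one-step result at
every density. Near GCP it gives $S_z\simeq2\delta z+dk^2$, half of the
earlier value, where $\delta z$ is the excess coordination and $k$ the
scaled wave number. We then treat the phase with full replica symmetry
breaking. There, one combination of contact number and pressure is
hyperuniform even at finite $\delta z$. Near jamming, this implies
$S_z\simeq\cA\,dk^2$ for $\delta z/d\ll k\ll(\delta z/d)^{1/2}$, with a
universal constant $2/5<\cA<23/35$. At smaller $k$, the structure factor
saturates at a value proportional to $\delta z^2$. The variance of the
total contact number vanishes at fixed pressure throughout this phase,
but at fixed volume it does not vanish even as jamming is approached.
\end{abstract}

\maketitle

\section{Introduction}

Frictionless spheres jam when their mean contact number $\bar z$ reaches
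$2d$. On further compression, the excess $\delta z=\bar z-2d$ grows as
the square root of the pressure~\cite{ohern2003}, which is the slowest
growth compatible with mechanical stability~\cite{wyart2005}.

The contacts are also distributed very evenly in space. At jamming, their
structure factor vanishes as a power of the wave number. The measured
exponent is about $1.5$ in ordinary packings~\cite{hexner2018} and in a
constrained network model~\cite{shang2025}, and about $2$ in packings
with optimized radii~\cite{wang2025}. The variance of the total contact
number at fixed pressure decreases roughly as $\delta z^{1.2}$ in three
dimensions~\cite{hexner2019,shiraishi2025}.

Ikeda recently gave the first microscopic calculation of these
quantities~\cite{ikeda2026}. He considered glass close packing (GCP) in
$d\to\infty$, where the reduced density diverges and one-step replica
symmetry breaking (1RSB) is stable. His formula gives
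$S_z(k)\simeq4\delta z+2dk^2$ at small $\delta z$ and $k$. At any finite
reduced density, however, jamming lies in a phase with full replica
symmetry breaking (fullRSB)~\cite{charbonneau2014,parisi2020}.
Reference~\cite{ikeda2026} asks how the dependence on $k$ and $\delta z$
changes in that phase. The dependence on $\delta z$ was also raised in
Ref.~\cite{hexner2019}.

We first revisit the 1RSB calculation. A field that modulates the contact
number also modulates the stress, and the particles must move to restore
force balance. This requires a relative displacement between replicas,
which is absent from the ansatz of Ref.~\cite{ikeda2026}. Including it
changes $S_z(k)$ at every $k\neq0$, see Eq.~\eqref{eq:gcp}.

We then solve the long-wavelength fluctuation problem around the fullRSB
saddle. A Ward identity shows that the local deviation from the
marginal-stability line is hyperuniform. We reduce its structure factor
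to a parameter-free ordinary differential equation and find that it
vanishes as $k^2$. Force balance controls the remaining pressure
fluctuations. Together, these give the contact-number results in
Eqs.~\eqref{eq:window}--\eqref{eq:chi}.

Several of our tools are borrowed. The inhomogeneous replica functional
follows Refs.~\cite{tomita2025,ikeda2026}. Relative deformations of
replicas were used to compute elastic moduli in
Refs.~\cite{szamel2011,yoshino2014}. Our 1RSB ansatz is of the two-group
type~\cite{bray1978,muller2006}, and the decomposition of fullRSB
fluctuations comes from spin-glass
theory~\cite{dedominicis1983,dedominicis1997}. The role of force balance
in stress correlations is known from
Refs.~\cite{henkes2009,lemaitre2017}. Our results are replica
calculations and are not mathematically rigorous. The properties of the
fullRSB saddle that we assume are listed in Sec.~\ref{sec:fullfree}.

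Sections~\ref{sec:setup} and \ref{sec:replica} define the observables and
the free energy. Section~\ref{sec:1rsb} treats the 1RSB phase and
Sec.~\ref{sec:full} the fullRSB phase. Section~\ref{sec:summary}
discusses the results and what remains open.

\section{Setup}
\label{sec:setup}

\subsection{Model}

The system consists of $N$ spheres of diameter $\sigma$ at reduced
packing fraction $\hphi=2^d\varphi/d$, with energy
\begin{align}
H=\frac12\sum_{i<j}f_{ij}^2,\qquad
f_{ij}=-h_{ij}\theta(-h_{ij}),\qquad
h_{ij}=d\left(\frac{|\bm x_i-\bm x_j|}{\sigma}-1\right).
\end{align}
The overlap $f_{ij}$ is also the contact force.

\subsection{Observables}

The contact number and pressure of particle $i$ are
\begin{align}
z_i=\sum_{j\neq i}\theta(-h_{ij}),\qquad
p_i=\frac{1}{2d}\sum_{j\neq i}f_{ij}.
\end{align}
We write their means as $\bar z=2dc$ and $p=c\ave{f}_c$, where
$\ave{\cdot}_c$ is the average over contacts. Let $\sigma x_i/\sqrt d$ be
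the coordinate of particle $i$ along the wave vector $\bm q$, and let
$k=\sigma q/\sqrt d$. For a single-particle quantity $O_i$ we define
\begin{align}
S_O(k)=\frac1N\ave{\Big|\sum_i(O_i-\bar O)e^{ikx_i}\Big|^2}.
\end{align}
This is the definition used in simulations~\cite{hexner2018}. At GCP it
agrees with that of Ref.~\cite{ikeda2026}. We distinguish the limit
$S_z(0^+)$ from the total variance
$\chi_z=N^{-1}\operatorname{Var}\sum_iz_i$ at fixed volume.

\subsection{Partition function}

We use the same ensemble as Ref.~\cite{ikeda2026}. We place $m$ replicas
in one glassy basin~\cite{monasson1995} and send the temperature $T$ to
zero at fixed $\tau=T/m$~\cite{berthier2011}. The partition function
$Z_m$ then sums $e^{-H/\tau}$ over the lowest minima of the basins.
Jamming corresponds to $\tau\to0$. We keep $\hphi$ and $\tau$ arbitrary,
so the ideal glass is a special case.

For $O_i=\sum_jO(h_{ij})$, we multiply the weight of replica $a$ by
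$\exp\sum_i\Lambda_a(x_i^a)(O_i^a-\bar O)$. If the only source is
$\Lambda_1(x)=\sqrt2\Lambda\cos kx$, the second-order term of $\log Z_m$
is $NS_O(k)\Lambda^2/2$.

\section{Replica method}
\label{sec:replica}

\subsection{Replicated free energy}

The copies of a particle form a molecule. We describe a molecule at $x$
by the relative density $1+r(x)$, the covariance matrix
$\sigma^2\hat A_{ab}(x)/d^2$ of the replica positions, and a shift
$x\to x+w_a(x)$ of each replica along $\bm q$.

For two molecules at $x$ and $x'$, we write $\xi=x-x'$ and
$\delta w_a=w_a(x)-w_a(x')$. A bar on a field denotes its mean over the
two positions. At large $d$, the gap is $h=h_\perp+\xi^2/2$, where
$h_\perp$ depends only on the transverse coordinates. The number of
neighbors is $d\hphi\,e^hdh$, with $\xi$ a standard Gaussian variable.
The shifts replace $\xi$ by $\xi+\delta w_a$ in the gap. Their Jacobian
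and the mixing entropy are $O(1)$ per particle and can be dropped.

The standard high-dimensional
functional~\cite{parisi2020,tomita2025} thus takes the form
$\log Z_m/(Nd)=s_{\rm id}+s_{\rm int}$, up to a constant, with
\begin{align}
s_{\rm id}&=\ave{(1+r)\Big[\frac12\log{\det}'\hat A
-\frac{\bar O}{d}\sum_a\Lambda_a\Big]}_x,\notag\\
s_{\rm int}&=\frac{\hphi}{2}\ave{(1+r_x)(1+r_{x'})\int dh\,e^h
\Big[\prod_ae^{-h_a^2\theta(-h_a)/2T+2\bar\Lambda_aO(h_a)}-1\Big]
}_{x,\xi,\nu},\notag\\
h_a&=h+\nu_a+\bar A_{aa}+\xi\,\delta w_a+\tfrac12\delta w_a^2 .
\label{eq:functional}
\end{align}
Here, $\nu$ is a Gaussian vector with covariance
$2\bar A=\hat A(x)+\hat A(x')$, and ${\det}'$ is the determinant on the
space orthogonal to $\bm1=(1,\dots,1)$. The shift of the argument of
$\Lambda_a$ does not contribute at second order because the observable is
centered. For diagonal $\hat A$ and $w_a=0$, Eq.~\eqref{eq:functional} is
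the functional of Ref.~\cite{ikeda2026}, apart from the centering term.

\subsection{Plane-wave modulations}

We write each scalar field as its amplitude times $\sqrt2\cos kx$. Its
mean over a bond then carries a factor $\cos(k\xi/2)$. We define
\begin{align}
K=e^{-k^2/2},\qquad u=\ave{\cos^2\frac{k\xi}{2}}_\xi=\frac{1+K}{2},
\qquad \eta=1-u\simeq\frac{k^2}{4}.
\end{align}
A shift $w\propto\sin kx$ gives a term $\xi\delta w$ with the same phase
and a factor $\xi\sin(k\xi/2)$. We normalize its amplitude $b$ so that
this term is $b[\cos(k\xi/2)-Y(\xi)]$, where
\begin{align}
Y(\xi)=\cos\frac{k\xi}{2}-\frac{2u}{kK}\,\xi\sin\frac{k\xi}{2}.
\end{align}
From $\ave{\xi\sin k\xi}=kK$ and $\ave{\xi^2\cos k\xi}=(1-k^2)K$, we find
\begin{align}
\ave{Y\cos\frac{k\xi}{2}}_\xi=0,\qquad \ave{Y^2}_\xi=u\vartheta,\qquad
1+\vartheta=\frac{(1+K)(1-K+k^2K)}{k^2K^2}.
\label{eq:angular}
\end{align}
As $k\to0$, we have $Y\to1-\xi^2$ and $\vartheta\to2$, and $b$ becomes a
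uniaxial strain.

\section{One-step replica symmetry breaking}
\label{sec:1rsb}

\subsection{Zero-temperature limit}

We set $\hat A_{ab}=m\alpha_a\delta_{ab}$. The logarithm of the weight of
each replica is of order $1/m$, so differences of order $m$ between
replicas affect the free energy at order one. Since the source singles
out replica 1, we take
\begin{align}
\alpha_1=\alpha+m(\alpha-\gamma),\quad w_1=mw;\qquad
\alpha_a=\alpha,\quad w_a=0\quad(a>1).
\end{align}
Let $D=\tau+2\bar\alpha$. For $h>0$, the product in
Eq.~\eqref{eq:functional} tends to one. For $h<0$, averaging over $\nu_a$
gives $\exp[-(h+\xi\delta w_a)^2/2m(\tau+2\bar\alpha_a)]$, times factors
whose product tends to one. The product over replicas tends to
\begin{align}
\exp\left[-\frac{h^2}{2D}+\frac{h^2}{D^2}(\bar\alpha-\bar\gamma)
-\frac hD\,\xi\delta w\right].
\end{align}
We substitute $h=-D\phi$, so that the actual overlap is $f=\tau\phi$.
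For the contact-number source, this gives
\begin{align}
s_{\rm id}&=\ave{(1+r)\left[\tfrac12\log\gamma-\log\alpha-2c\Lambda
\right]}_x,\notag\\
s_{\rm int}&=\frac{\hphi}{2}\ave{(1+r_x)(1+r_{x'})\left[
De^{2\bar\Lambda}\int_0^\infty d\phi\,
e^{-D\phi-(\tau+2\bar\gamma)\phi^2/2+\phi\xi\delta w}-1\right]}_{x,\xi}.
\label{eq:s1}
\end{align}
The field $w(x_i)$ multiplies $\sum_j\phi_{ij}\xi_{ij}$, which is
proportional to the net force on particle $i$ along $\bm q$. It is
therefore the Lagrange multiplier for force balance.

At zero source, $\gamma=\alpha$ and $w=0$. The distribution of $\phi$ is
proportional to $e^{-D(\phi+\phi^2/2)}$. We introduce
\begin{align}
\eps=\frac{\tau}{2\alpha},\qquad
o=\theta(-h)\left[\frac{1}{1+\eps}-\frac f\eps\right].
\label{eq:o}
\end{align}
The equations for $\alpha$ and $\gamma$ are $c\ave{o}_c=1$ and
$2c\alpha\ave{\phi^2}_c=1$. They coincide because integration by parts
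gives $D\ave{\phi+\phi^2}_c=1$. The first one reads
\begin{align}
c=(1+\eps)(1+p/\eps).
\label{eq:cp}
\end{align}

\subsection{Structure factor at arbitrary density}

Let $a$ and $\tilde a$ be the relative modulations of $\alpha$ and
$\gamma$. To second order, the weight of a contact in
Eq.~\eqref{eq:s1} is multiplied by
\begin{align}
\exp\left[2\bar\Lambda+o\,\bar a-\alpha\phi^2\,\bar{\tilde a}
+\phi\xi\delta w-\frac{\bar a^2}{2(1+\eps)^2}\right].
\end{align}
We expand this factor and use Eq.~\eqref{eq:angular} and
$\ave{r_xr_{x'}}=Kr^2$. The second-order term of
$s_{\rm id}+s_{\rm int}$ is $\cQ/2$, where
\begin{align}
\cQ={}&uc\ave{(2\Lambda+2r+oa-\alpha\phi^2\tilde a+\phi b)^2
+\vartheta\phi^2b^2}_c
+\left[1-\frac{uc}{(1+\eps)^2}\right]a^2-\frac{\tilde a^2}{2}\notag\\
&+r(\tilde a-2a-4c\Lambda)-(2c+\hphi K)r^2.
\label{eq:Q}
\end{align}
If $\cQ_*$ is the stationary value over $(r,a,\tilde a,b)$, then
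\begin{align}
S_z(k)=d\,\cQ_*/\Lambda^2.
\end{align}
This determines $S_z(k)$ throughout the 1RSB phase in terms of the first
four moments of a truncated Gaussian.

\subsection{Glass close packing}

At GCP, $\hphi\simeq\log d$ diverges and $\alpha=O(\hphi^{-2})$ at fixed
$\eps$~\cite{parisi2010,ikeda2026}. Then $r\to0$, $c\to1+\eps$, and
$o\to1/c$. The variable $\sqrt D\phi$ is the modulus of a standard
Gaussian, with moments $\sqrt{2/\pi}$, $1$, $2\sqrt{2/\pi}$, and $3$. We
absorb $1/\sqrt D$ into $b$ and define $l=2\Lambda+a/c$,
$\tilde l=\tilde a/c$, and
\begin{align}
t=\frac cu-1=\frac{1+2\eps-K}{1+K},\qquad
\kappa=\frac{2/\pi}{1+\vartheta}.
\end{align}
Equation~\eqref{eq:Q} becomes
\begin{align}
\frac{\cQ}{uc}=l^2-l\tilde l+\frac{1-2t}{4}\,\tilde l^2+t(l-2\Lambda)^2
+(1+\vartheta)b^2+2\sqrt{\frac2\pi}\,b\,(l-\tilde l).
\label{eq:Qgcp}
\end{align}
Eliminating $b$ replaces the last two terms by $-\kappa(l-\tilde l)^2$.
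Eliminating $\tilde l$ then leaves $Rl^2+t(l-2\Lambda)^2$, with
$R=[\kappa+2t(1-\kappa)]/(2t+4\kappa-1)$. The stationary value over $l$
is $4\Lambda^2Rt/(R+t)$, and so
\begin{align}
S_z(k)=2d(1+\eps)(1+K)\left[\frac{2t}{1+2t}
-\frac{\kappa t}{\kappa+t}\right].
\label{eq:gcp}
\end{align}

The first term is exactly the result of Ref.~\cite{ikeda2026}. It is
obtained by imposing $b=0$, which gives $\tilde a=a$ and hence
$l-\tilde l=2\Lambda$. Equation~\eqref{eq:Qgcp} is not stationary in $b$
at that point, meaning that the particles feel a mean net force of order
$\Lambda$. This is not allowed, since the source only reweights
configurations in which all net forces vanish.

For small $\eps$ and $k$, we have $t\simeq\eps+k^2/4$ and
$\kappa\simeq2/3\pi$. The second term then cancels half of the first:
\begin{align}
S_z(k)\simeq2\delta z+dk^2.
\label{eq:gcpsmall}
\end{align}
A uniform strain is impossible in a fixed box, so the total variance
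$\chi_z\simeq4\delta z$ of Ref.~\cite{ikeda2026} is unchanged. It is
twice the plateau $S_z(0^+)$.

As a check, the denominator $3(\kappa+t)\to2/\pi+3\eps$ at $k\to0$ should
be the longitudinal modulus. For a spring network, this modulus is the
squared norm per degree of freedom of the projection of the vector
$(\xi_{ij}^2)$ on the states of self-stress. The actual forces give
$c\ave{f}_c^2/\ave{f^2}_c=2c/\pi$. The other $Nd\eps$ states, if randomly
oriented, give $\eps(3-2/\pi)$. The sum is indeed $2/\pi+3\eps$.

\subsection{Gardner line}

The 1RSB solution becomes unstable when
$c=(1+\eps)^2$~\cite{biroli2018,ikeda2026}. With Eq.~\eqref{eq:cp}, this
gives
\begin{align}
p=\eps^2,\qquad \bar z=2d(1+\sqrt p)^2,
\label{eq:marginal}
\end{align}
which is the known condition for a gapless
Hessian~\cite{franz2015,ikeda2020}. The local deviation from this line is
measured by
\begin{align}
\psi_i=z_i-\frac{d\bar z}{dp}\,p_i
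=z_i-2d\,\frac{1+\eps}{\eps}\,p_i=(1+\eps)\sum_jo_{ij}.
\label{eq:psi}
\end{align}
To compute $S_\psi$, we take $O=o$, for which $\bar O=2d$. In
Eq.~\eqref{eq:Q}, this replaces $2\Lambda$ by $2\Lambda o$ and
$4c\Lambda$ by $4\Lambda$. The variables $a$ and $\Lambda$ then enter
only through $a+2\Lambda$, except in the term $\eta a^2$. Eliminating the
other fields gives $R'(a+2\Lambda)^2+\eta a^2$, where $R'\neq0$ at
$k\to0$ unless these fields have an additional zero mode. Hence
$\cQ_*\simeq4\eta\Lambda^2$, and
\begin{align}
S_\psi(k)\simeq\tfrac12\bar z\,k^2\qquad\text{on the Gardner line}.
\label{eq:gardner}
\end{align}

\section{Full replica symmetry breaking}
\label{sec:full}

\subsection{Free energy}
\label{sec:fullfree}

We now divide the replicas into $M$ groups, each occupying a single
energy minimum. From here on, $a,b$ label these states, and
$y=1/(M\tau)$. The matrix $2\hat A$ has elements $C_{ab}$ between states
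$a$ and $b$, plus a thermal part $Tg_a$ on its diagonal. Integrating the
thermal part in Eq.~\eqref{eq:functional} at $T\to0$ gives the
replacements
\begin{align}
\log{\det}'\hat A&\to\log{\det}'G-\sum_a\log g_a,&
G_{ab}&=g_a\delta_{ab}+yC_{ab},\notag\\
\prod e^{-h^2\theta(-h)/2T}&\to\prod_a\Omega_a,&
\Omega_a&=e^{yF_a},\quad F_a=-\frac{h_a^2\theta(-h_a)}{2(1+\bar g_a)}.
\end{align}
The noise $\nu$ now has covariance $\bar C$, and $\bar A_{aa}$ becomes
$\bar C_{aa}/2$. The force in state $a$ is $f_a=F_a'$, where primes on $F$
denote derivatives with respect to $h_a$. The functional is invariant
under $C_{ab}\to C_{ab}+j_a+j_b$. It depends on $C$ only through the
distances $\Delta_{ab}=C_{aa}+C_{bb}-2C_{ab}$.

At the homogeneous saddle, $g_a=g\equiv1/\eps$. We define
$\E[\,\cdot\,]=(\hphi/2)\int dh\,e^h\ave{\,\cdot\,\prod_a\Omega_a}_\nu$,
so that $\E\,\theta(-h_a)=c$ and $\E f_a=p$. The saddle-point equations
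are
\begin{align}
y\,\E f_af_b=\frac{\delta_{ab}}{g}-(G^{-1})_{ab},\qquad
\E(F_a''+F_a')=-\frac1g,
\label{eq:saddle}
\end{align}
where $G^{-1}$ is the inverse on the space orthogonal to $\bm1$. The
second equation is Eq.~\eqref{eq:cp}. In the fullRSB phase, the replicon
eigenvalue vanishes at every level of the
hierarchy~\cite{charbonneau2014,franz2017}. At the innermost level this
means $\E(F_a'')^2=g^{-2}$, so Eq.~\eqref{eq:marginal} holds in the whole
phase.

We label the levels by $\tau'\in[1/y,\tau]$, such that a cluster at level
$\tau'$ contains $1/(y\tau')$ states. Consider a hierarchical matrix with
off-diagonal elements $yB(\tau')$. It has an eigenvalue $\hat B_0$ on
$\bm1$. It also has eigenvalues $\hat B(\tau')$, with multiplicity
$-d\tau'/\tau$, on vectors that are constant on the clusters of level
$\tau'$ and sum to zero on the next larger ones. The standard rules
are~\cite{dedominicis1997}
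\begin{align}
d\hat B=-\frac{dB}{\tau'},\qquad d(BB')=\hat B\,dB'+\hat B'\,dB,\qquad
B_{aa}=\hat B_0+y\int_{1/y}^\tau d\tau'\,[\hat B_0-\hat B(\tau')],
\label{eq:rft}
\end{align}
for any two such matrices $B$ and $B'$. The continuum limit is
$y\to\infty$, which we take before $k\to0$. Modes that distinguish
replicas within one state, like those of Sec.~\ref{sec:1rsb}, correspond
to the interval $\tau'<1/y$ and drop out in this limit.

We assume the following properties of the saddle.
\begin{enumerate}
\item[(i)] It is stable, its hierarchy is continuous down to $\Delta=0$,
and for $\delta z>0$ the density of $h_a$ is finite and positive at zero.
\item[(ii)] Apart from the short-distance modes computed below, it
responds regularly to smooth perturbations. Appendix~\ref{app:error}
states this quantitatively.
\item[(iii)] As $\tau\to0$, $f/\tau$ has a limiting distribution and the
bulk modulus tends to a nonzero constant.
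\end{enumerate}
Properties (i) and (iii) are the usual description of the marginal phase
and of its jamming
limit~\cite{ohern2003,berthier2011,charbonneau2014,franz2017}. Property
(iii) is used only for statements about $\delta z\to0$.

\subsection{Ward identity}

We again take $O=o$. Consider a change of $g_a$ at fixed $G$, so that
$\delta C_{aa}=-\delta g_a/y$. It acts on the bond weight through the
operator $\cD=\partial_g-(\partial_h^2+\partial_h)/2y$. Using
$\partial_gF=(F')^2/2$, we find
\begin{align}
g\cD\,\Omega=-\frac g2(F''+F')\,\Omega=\frac o2\,\Omega.
\label{eq:ward}
\end{align}
In the interaction term, the source $2\bar\Lambda_ao$ is therefore
equivalent to a relative increase $4\Lambda_a$ of $g_a$.

We need this identity to second order. Let $\ell_a=\delta g_a/g$. The
coefficients in $o$ are fixed numbers, whereas $F''$ depends on $g_a$.
We also have $(\partial_g-F'\partial_h)F'=0$, and hence
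\begin{align}
g^2\cD^2\Omega=\left[\frac{o^2}{4}-\frac{\theta(-h)}{2(1+\eps)^2}\right]
\Omega,
\end{align}
up to a term with a prefactor $1/y$. It follows that
\begin{align}
e^{2\bar\Lambda o}\,\Omega\simeq\left[e^{4g\bar\Lambda\cD}
+\frac{\theta(-h)}{(1+\eps)^2}\,
(2\bar\Lambda\bar\ell+4\bar\Lambda^2)\right]\Omega.
\end{align}
Since $c=(1+\eps)^2$, the last term contributes
$u[(\ell_a+4\Lambda_a)^2-\ell_a^2]/4$ to $s_{\rm int}$. The term
$-\frac12\log g_a$ contributes $\ell_a^2/4$ to $s_{\rm id}$.

Let $\Psi=\delta G/g$. We use the invariance under
$C_{ab}\to C_{ab}+j_a+j_b$ to set $\Psi_{aa}=\ell_a+4\Lambda_a$. After the
source is absorbed, the interaction term is then varied only through
$\delta g_a=g\Psi_{aa}$ and $\delta C_{ab}=g\Psi_{ab}/y$ for $a\neq b$.
The latter acts as $\frac12\sum_{a\ne b}\delta C_{ab}\partial_a\partial_b$.
We measure the fraction of contacts not shared by two states with
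$\zeta_{ab}$, defined by
\begin{align}
\E\,\theta(-h_a)\theta(-h_b)=c\,(1-2\zeta_{ab}).
\end{align}
Carrying out the derivatives gives the second-order free energy
\begin{align}
s^{(2)}={}&\frac\eta4\sum_a(\Psi_{aa}-4\Lambda_a)^2
-\frac14\tr(gG^{-1}\Psi)^2
+\frac u4\sum_{ab}(1-2\zeta_{ab})\Psi_{ab}^2\notag\\
&+\frac{ug^2}{2}\,\E\left[y\sum_aF_a''\,(\Psi f)_a^2
+\frac{y^2}{4}(f\cdot\Psi f)^2\right]+s^{(2)}_{r,w}.
\label{eq:s2}
\end{align}
The last term collects everything that contains $r$ or $w_a$. It does not
depend on $\Lambda_a$ at fixed $\Psi$. Indeed, Eq.~\eqref{eq:ward} holds
for any density and displacement, and $s_{\rm id}$ couples $r$ to the
source only through $-r\sum_a(\ell_a+4\Lambda_a)/2$.

The source thus appears only in the term proportional to $\eta$. At
$k=0$ it disappears, so the variance of $\sum_i\psi_i$ vanishes at order
$Nd$. For $k\neq0$, we have
$\partial s^{(2)}/\partial\Lambda_a=-2\eta\ell_a$, and therefore
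\begin{align}
S_\psi(k)=-2dc\,\eta\,\frac{\partial\ell_1}{\partial\Lambda_1}.
\label{eq:Spsi}
\end{align}
This does not yet fix the exponent, because the response of a marginal
state could diverge as $k\to0$. We now compute that response.

\subsection{Short-distance expansion}

We will find that $\Psi$ is concentrated on pairs of states with
$\zeta_{ab}\sim\eta$. We therefore consider variations confined to
clusters of size $\zeta_0$, where $\eta\ll\zeta_0\ll\eps/(1+\eps)$. We
also impose $\Psi\bm1=0$, because the term $(\Psi f)^2$ makes this
component stiff. Appendix~\ref{app:error} estimates what is neglected.

On the eigenvectors inside such a cluster, $G=g(1+q)$ with $q=yC/g\ll1$.
The second term of Eq.~\eqref{eq:s2} is then
$-\frac14\tr\Psi^2+\frac12\tr q\Psi^2$. In the second line, only
differences of forces appear. Most contacts are shared by all states of
the cluster, and for these
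\begin{align}
F_a''=-\frac1{1+g},\qquad f_a-f_b=-\frac{\nu_a-\nu_b}{1+g}.
\end{align}
The first term in the bracket thus gives $-[g/2(1+g)]\tr q\Psi^2$, and
the second is of order $q^2$. With $Z=q/(1+g)$, we obtain
\begin{align}
s^{(2)}\simeq\frac\eta4\sum_a(\Psi_{aa}-4\Lambda_a)^2
-\frac14\sum_{ab}(\eta+2\zeta_{ab})\Psi_{ab}^2+\frac12\tr Z\Psi^2.
\label{eq:landau}
\end{align}

Two facts determine $Z$. First, the replicon eigenvalue of
Eq.~\eqref{eq:landau} at $\eta=0$ is proportional to $\zeta-\hat Z$, so
marginality requires $\hat Z=\zeta$. Second, if $P_0$ is the density of
$h_a$ at zero, then $2c\zeta_{ab}\simeq P_0\sqrt{\Delta_{ab}/2\pi}$. The
off-diagonal elements of $Z$ are linear in $\Delta_{ab}$, so
$Z(\zeta)=\text{const}-\tau_1\zeta^2/2$ for some $\tau_1>0$.
Equation~\eqref{eq:rft} then gives $\tau'=\tau_1\zeta$. The constant
$\tau_1$ cancels between the measure $d\tau'$ and the eigenvalues
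computed below, so we set it to one.

\subsection{Solution of the fluctuation equations}

The stationarity condition for Eq.~\eqref{eq:landau} is
\begin{align}
(\eta+2\zeta_{ab})\Psi_{ab}-(Z\Psi+\Psi Z)_{ab}-\eta\,\ell_a\delta_{ab}
=j_a+j_b,
\label{eq:linear}
\end{align}
where the multipliers $j_a$ enforce $\Psi\bm1=0$. We choose the source
$4\Lambda_a=ye_a$, where $e$ is an eigenvector at level $\zeta_*$. By
symmetry, $j_a\propto e_a$, $\ell_a=\ell(\zeta_*)e_a$, and
$\Psi=(\Phi E+E\Phi)/2$, with $E=\operatorname{diag}(e)$ and $\Phi$
hierarchical. Then
\begin{align}
2(Z\Psi+\Psi Z)=Z\Phi E+EZ\Phi+ZE\Phi+\Phi EZ.
\end{align}

Consider a pair $a,b$ at level $\zeta$. If $\zeta<\zeta_*$, then $e$ is
constant on a cluster containing both. In this case $(ZE\Phi)_{ab}$ equals
$e_a(Z\Phi)_{ab}$ plus a term independent of $\zeta$. If
$\zeta\geq\zeta_*$, we have instead
\begin{align}
(ZE\Phi)_{ab}=y\left[e_a\hat Z(\zeta_*)\Phi(\zeta)
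+e_bZ(\zeta)\hat\Phi(\zeta_*)\right].
\end{align}
The latter formula also holds just below $\zeta_*$, so $\Phi$ is
continuous there. We differentiate Eq.~\eqref{eq:linear} with respect to
$\zeta$ and use $(Z\Phi)'=\zeta\Phi'-\zeta\hat\Phi$. Both cases give
\begin{align}
[\eta+(\zeta-\zeta_*)_+]\,\Phi'+2\Phi
+\zeta\left[\hat\Phi(\zeta)+\hat\Phi(\min\{\zeta,\zeta_*\})\right]=0,
\qquad \hat\Phi'=-\frac{\Phi'}{\zeta},
\label{eq:first}
\end{align}
where $(x)_+=\max\{x,0\}$. We divide by $\zeta$, differentiate again, and
set $v=\zeta/\eta$ and $v_*=\zeta_*/\eta$. All parameters disappear:
\begin{align}
\frac{d}{dv}\left(\frac{\omega^2}{v}\frac{d\Phi}{dv}\right)
=\frac{2\omega}{v^2}\,\Phi,\qquad \omega=1+(v-v_*)_+.
\label{eq:ode}
\end{align}
At large $v$, the solutions behave as $v^{\pm\sqrt2}$. Confinement to the
cluster selects the decaying one.

For the other boundary condition, we subtract from the diagonal of
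Eq.~\eqref{eq:linear} its element at the innermost level, $\zeta=1/y$.
At that level, $\hat\Phi=\Phi_{aa}-y\Phi$, while $\ell=\Phi_{aa}-y$. For
large $y$, this gives
\begin{align}
\ell-\hat\Phi=y(\Phi-1)=-2\Phi/\eta .
\end{align}
Hence $\Phi(0)=1$, and $\ell$ differs from the innermost value of
$\hat\Phi$ by a constant independent of $\zeta_*$.

The uniform source $e=\bm1$ corresponds to $v_*=\infty$. Its solution is
\begin{align}
\Phi_\infty(v)=4vK_2(\sqrt{8v}),
\end{align}
where $K_2$ is a modified Bessel function. For finite $v_*$, the
difference $\Phi-\Phi_\infty$ is $O(v^2)$ at small $v$.
Equation~\eqref{eq:first} then gives
\begin{align}
2\eta\,[\ell(\zeta_*)-\ell(\infty)]=\cJ(v_*)\equiv
\lim_{v\to0}\frac1v\frac{d}{dv}(\Phi_\infty-\Phi).
\label{eq:J}
\end{align}
The matrix $\partial\ell_a/\partial\Lambda_b$ has eigenvalues
$4\ell(\zeta_*)/y$. By Eq.~\eqref{eq:rft}, its diagonal element is
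$-2\int dv_*\,\cJ$. Inserting this into Eq.~\eqref{eq:Spsi}, we arrive at
\begin{align}
S_\psi(k)\simeq\frac{\cA}{2}\,\bar z\,k^2,\qquad
\cA=\int_0^\infty dv_*\,\cJ(v_*),
\label{eq:main}
\end{align}
for $k^2\ll\eps/(1+\eps)$. In Appendix~\ref{app:bounds}, we prove that
the integral converges and that
\begin{align}
\frac25<\cA<\frac{23}{35}.
\label{eq:bounds}
\end{align}
The field $\psi$ is thus hyperuniform throughout the fullRSB phase. The
number $\cA$ depends on neither density nor pressure. Compared with
Eq.~\eqref{eq:gardner}, the hierarchy of states lowers the amplitude and
leaves the exponent unchanged.

\subsection{Pressure fluctuations}

To pass from $\psi$ to $z$, we need $S_p$. Force balance,
$\sum_jf_{ij}\xi_{ij}=0$, implies
$\sum_{i<j}f_{ij}\xi_{ij}\sin(k\xi_{ij}/2)e^{ik\bar x_{ij}}=0$, where
$\bar x_{ij}$ is the midpoint of the bond. For $k\neq0$, every minimum
therefore satisfies
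\begin{align}
P_k\equiv\sum_ip_ie^{ikx_i}
=\frac1d\sum_{i<j}f_{ij}\,Y(\xi_{ij})\,e^{ik\bar x_{ij}}.
\label{eq:Pk}
\end{align}
We couple a source to the right-hand side. By Eq.~\eqref{eq:angular}, it
does not couple to $r$, $g_a$, or $C_{ab}$, but only to the relative
displacements. Its coupling to the displacement amplitudes is
\begin{align}
-u\vartheta\,(y\,\E f_af_b+\delta_{ab}\E F_a'')+O(p)\,\delta_{ab},
\end{align}
where the last term comes from moving the ends of the bond. By
Eq.~\eqref{eq:saddle}, the eigenvalue at level $\tau'$ is
$J=u\vartheta\mu+O(p)$. Here, $\mu(\tau')=1/\hat G(\tau')\leq\eps$ is the
shear modulus of that level~\cite{yoshino2014}.

Let $L(\tau')>0$ be the stiffness of the displacement after the cage
parameters have relaxed. Adding the explicit second derivative with
respect to the source and using Eq.~\eqref{eq:rft}, we find
\begin{align}
\frac{\ave{|P_k|^2}}{N}=\frac1d\left[u\vartheta\,\E f_a^2
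-\int_0^\tau d\tau'\,\frac{J^2}{L}\right]
\leq\frac{u\vartheta c}{d}\ave{f^2}_c.
\label{eq:SP}
\end{align}

The density structure factor $S_n$ is also bounded. The field $r$ enters
the free energy as $s_{\rm int}Kr^2$, with $s_{\rm int}<0$. For $m<1$,
the saddle is a minimum in the cage parameters, so relaxing them makes
this coefficient more negative. The displacements subtract from $S_n$,
as in Eq.~\eqref{eq:SP}. Hence $S_n\leq1/(2dK|s_{\rm int}|)$, which stays
finite at jamming. With property (iii), the two bounds give
\begin{align}
S_p(k)=O(p^2/d)\qquad\text{for }0<k\lesssim1.
\label{eq:Spbound}
\end{align}

In the limit $k\to0$, we can find the amplitude. There $L$ is the
longitudinal modulus, which does not vanish at jamming.
Equations~\eqref{eq:saddle} and \eqref{eq:rft} give
$\int_0^\tau\mu\,d\tau'=\E f_a^2=O(p^2)$. Since $\mu\leq\eps$, the
integral in Eq.~\eqref{eq:SP} is smaller than the first term by a factor
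$O(\eps)$. The correlation of $P_k$ with the density arises only through
the displacements. It is of order $d^{-1}\int d\tau'J/L=O(p^2/d)$ and
enters $S_p$ with a further factor $p$, so it is negligible. We are left
with
\begin{align}
S_p(0^+)\simeq p^2\left[\frac2d\frac{\ave{f^2}_c}{\ave{f}_c^2}
+S_n(0^+)\right].
\label{eq:Sp0}
\end{align}

\subsection{Contact-number structure factor}

Near jamming, Eq.~\eqref{eq:marginal} gives $\delta z\simeq4d\eps$, and
$z_i\simeq\psi_i+(\delta z/2p)\,p_i$. The triangle inequality and
Eq.~\eqref{eq:Spbound} imply
$|\sqrt{S_z}-\sqrt{S_\psi}|=O(\eps\sqrt d)$. For $k\gg\eps$, this
difference is negligible, and Eq.~\eqref{eq:main} yields
\begin{align}
S_z(k)\simeq\cA\,dk^2,\qquad
\frac{\delta z}{d}\ll k\ll\left(\frac{\delta z}{d}\right)^{1/2}.
\label{eq:window}
\end{align}
For $k\to0$, $S_\psi$ vanishes and only the pressure contributes.
Equation~\eqref{eq:Sp0} then gives
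\begin{align}
S_z(0^+)\simeq\frac{\delta z^2}{4}
\left[\frac2d\frac{\ave{f^2}_c}{\ave{f}_c^2}+S_n(0^+)\right].
\label{eq:plateau}
\end{align}
The plateau is quadratic in $\delta z$, in contrast with the linear 1RSB
plateau of Eq.~\eqref{eq:gcpsmall}.

Finally, consider the total contact number. Since $\sum_i\psi_i$ does not
fluctuate, the variance of $\sum_iz_i$ at a given pressure vanishes at
order $Nd$ throughout the fullRSB phase. At fixed volume, the total
pressure is not constrained by Eq.~\eqref{eq:Pk}. Let
$h_N=\ave{H}/N=dc\ave{f^2}_c/2$. The weight $e^{-H/\tau}$ gives
\begin{align}
\operatorname{Cov}\Big(\sum_iz_i,H\Big)=N\tau^2\partial_\tau\bar z,\qquad
\operatorname{Var}H=N\tau^2\partial_\tau h_N.
\end{align}
With $\phi=f/\tau$, we have $\delta z\simeq4d(\tau\ave{\phi}_c)^{1/2}$
and $h_N\simeq d\tau^2\ave{\phi^2}_c/2$. The Cauchy--Schwarz inequality
then gives
\begin{align}
\chi_z\geq\frac{(\tau\partial_\tau\bar z)^2}{\partial_\tau h_N}
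\;\xrightarrow{\ \tau\to0\ }\;4d\,\frac{\ave{\phi}_c}{\ave{\phi^2}_c}>0.
\label{eq:chi}
\end{align}
The law $\chi_z\propto\delta z$ of Ref.~\cite{ikeda2026} therefore fails
in the fullRSB phase, and no positive power of $\delta z$ replaces it.

\section{Summary and discussion}
\label{sec:summary}

We calculated contact-number fluctuations from a replica functional that
respects force balance. In the 1RSB phase, Eq.~\eqref{eq:Q} gives the
structure factor at every density, and Eq.~\eqref{eq:gcp} corrects the
earlier formula at GCP. In the fullRSB phase, marginal stability ties the
contact number to the pressure at long wavelengths, up to a remainder
whose structure factor vanishes as $k^2$. The behavior near jamming is
as follows:
\begin{center}
\begin{tabular}{lccc}
\hline\hline
 & $\quad k$-dependent part$\quad$ & $\quad S_z(0^+)\quad$
 & $\quad\chi_z\quad$\\
\hline
GCP, Ref.~\cite{ikeda2026} & $2dk^2$ & $4\delta z$ & $4\delta z$\\
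GCP, with force balance & $dk^2$ & $2\delta z$ & $4\delta z$\\
fullRSB, $k^2\ll\delta z/d$ & $\cA dk^2$ & $\propto\delta z^2/d$
 & does not vanish\\
\hline\hline
\end{tabular}
\end{center}
The window in Eq.~\eqref{eq:window} spans a diverging number of decades
as jamming is approached. Its ends correspond to the familiar lengths
$\delta z^{-1}$ and $\delta z^{-1/2}$~\cite{wyart2005,silbert2005}.

We have not solved the fullRSB problem for $k^2\gtrsim\delta z/d$, which
includes the point $\delta z=0$ itself at finite $\hphi$. The relevant
levels then belong to the jamming scaling solution, where $q$ is not
small. If $(\delta z/d)^{1/2}$ is the only further crossover scale,
matching to Eq.~\eqref{eq:window} requires $S_z\propto k^2$ there too,
with a possibly different amplitude. This last statement is only a
scaling argument.

In the range we control, fullRSB does not produce the exponent $1.5$ seen
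in simulations. Nor does it produce the measured variance at fixed
pressure~\cite{hexner2019,shiraishi2025}, which vanishes here at leading
order. These differences may come from finite dimension, finite size, or
the use of rapid quenches instead of the present ensemble. We have also
used the conventional molecular ansatz, which neglects the dissociation
of molecules studied in Ref.~\cite{ikedazamponi2026}. A direct test of
our mechanism would be to check whether $z_i-(d\bar z/dp)p_i$ is more
uniform than $z_i$ in compressed packings, and increasingly so as $d$
grows.

\appendix

\section{Accuracy of the short-distance expansion}
\label{app:error}

For a unit source on one state, the terms kept in
Eq.~\eqref{eq:landau} are $O(\eta)$. We estimate the others, paying
attention to small $\eps$, where $q\simeq\zeta/\eps$.

For contacts shared by the whole cluster, the average is Gaussian. The
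force differences have covariance $[(1+g)^{-1}-(1+G)^{-1}]/y$. If all
contacts were shared, the terms proportional to $u$ in
Eq.~\eqref{eq:s2} would sum to
\begin{align}
\frac u4\tr\left[(1+q/\sqrt c)^{-1}\Psi\right]^2
+\frac{u}{8c}\left[\tr\frac{q\,\Psi}{1+q/\sqrt c}\right]^2.
\label{eq:resum}
\end{align}
At $u=c=1$, the first term cancels $-\frac14\tr[(1+q)^{-1}\Psi]^2$ to all
orders in $q$. Its corrections to Eq.~\eqref{eq:landau} are therefore of
relative order $q$, uniformly in $\eps$.

The second term is $O(q^2)$ and is negligible at fixed $\eps$. For small
$\eps$, note that it comes from a common change, by $\frac12\tr q\Psi$, in
the logarithm of the weight of all shared contacts. On a typical contact,
$o=1+O(\eps)$. By Eq.~\eqref{eq:ward}, this change is therefore cancelled,
up to $O(\eps q)=O(\zeta)$, by leaving a fraction $O(q)$ of the source
unabsorbed. The only effect is to multiply the source in
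Eq.~\eqref{eq:landau} by $1+O(q)$.

The contacts that are not shared form a fraction $O(\zeta)$. They are
included exactly in the first line of Eq.~\eqref{eq:s2}. In the second
line, each product of two force differences times $gy$ is $O(q)$. The
error is thus $O(\zeta q)$, again of relative order $q$.

It remains to consider the density, the displacements, and the variations
at levels above $\zeta_0$. They couple to the confined solution through
its mean effect on the bond weight, which is $O(\zeta)$ by the estimates
above, and through traces such as $\eta\tr\Psi$ and $\tr Z\Psi$. These
couplings are $O(\eta)$. The precise form of property (ii) is that the
response of these variables is at most $O(1/\zeta_0)$, the value given by
Eq.~\eqref{eq:landau} at level $\zeta_0$. For Eq.~\eqref{eq:window}, we
need this uniformly as $\eps\to0$. The overall rescaling of the forces,
which becomes soft at jamming, does not violate it, because force balance
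makes this mode stiff at $k\neq0$, see Eq.~\eqref{eq:Spbound}.
Eliminating these variables then contributes $O(\eta^2/\zeta_0)$. Cutting
off the tail $v^{-\sqrt2}$ at $\zeta_0$ gives a higher power of
$\eta/\zeta_0$. All corrections are thus small for
$\eta\ll\zeta_0\ll\eps/(1+\eps)$.

\section{Bounds on the amplitude}
\label{app:bounds}

In this appendix, primes denote $d/dv$. For decaying functions with
$\Phi=\Phi_\infty+O(v^2)$ at the origin, define
\begin{align}
I[\Phi]=\int_0^\infty dv\left[
\frac{\omega^2\Phi'^2-\Phi_\infty'^2}{v}
+\frac{2(\omega\Phi^2-\Phi_\infty^2)}{v^2}\right].
\end{align}
This functional is convex, and its Euler--Lagrange equation is
Eq.~\eqref{eq:ode}. At the solution, integration by parts gives
$I=\lim_{v\to0}(\Phi_\infty\Phi_\infty'-\Phi\Phi')/v$, which equals
$\cJ(v_*)$. Hence $\cJ=\min I$.

The trial function $\Phi_\infty$ gives an upper bound. For a lower bound,
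we use $\lambda X^2\geq2XX_0-X_0^2/\lambda$. We apply it with
$(\lambda,X,X_0)=(\omega^2,\Phi',\Phi_\infty')$ and with
$(\omega,\Phi,\Phi_\infty)$. The terms linear in $\Phi-\Phi_\infty$
integrate to zero by the equation for $\Phi_\infty$. We obtain
\begin{align}
\int dv\left[(1-\omega^{-2})\frac{\Phi_\infty'^2}{v}
+2(1-\omega^{-1})\frac{\Phi_\infty^2}{v^2}\right]
\leq\cJ<\int dv\left[(\omega^2-1)\frac{\Phi_\infty'^2}{v}
+2(\omega-1)\frac{\Phi_\infty^2}{v^2}\right].
\end{align}
Integrating over $v_*$ gives
\begin{align}
\int dv\left[\frac{v\,\Phi_\infty'^2}{1+v}
+2\,\frac{v-\log(1+v)}{v^2}\,\Phi_\infty^2\right]
\leq\cA<\int dv\left[\left(v+\frac{v^2}{3}\right)\Phi_\infty'^2
+\Phi_\infty^2\right].
\label{eq:sandwich}
\end{align}
With $x=\sqrt{8v}$, we have $\Phi_\infty=x^2K_2(x)/2$ and
$\Phi_\infty'=-2xK_1(x)$. The standard integral
\begin{align}
\int_0^\infty dx\,x^{2n-1}K_j(x)^2
=\frac{2^{2n-3}\,\Gamma(n)^2\,\Gamma(n+j)\,\Gamma(n-j)}{\Gamma(2n)}
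\end{align}
then yields
\begin{align}
\int dv\,\Phi_\infty^2=\frac25,\quad
\int dv\,v\Phi_\infty^2=\frac3{14},\quad
\int dv\,v\Phi_\infty'^2=\frac15,\quad
\int dv\,v^2\Phi_\infty'^2=\frac6{35}.
\end{align}
The upper bound in Eq.~\eqref{eq:sandwich} is $1/5+2/35+2/5=23/35$. For
the lower bound, Jensen's inequality gives
\begin{align}
2\,\frac{v-\log(1+v)}{v^2}=\int_0^1\frac{2x\,dx}{1+xv}
\geq\frac{1}{1+2v/3}.
\end{align}
Applying it again to each integral over $v$, we find
\begin{align}
\cA\geq\frac{1/5}{1+6/7}+\frac{2/5}{1+5/14}=\frac{497}{1235}>\frac25.
\end{align}
This proves Eq.~\eqref{eq:bounds}.

The variational formula also provides a check of the normalization. It
gives
\begin{align}
-\frac{d\cJ}{dv_*}=\int_{v_*}^\infty dv
\left[\frac{2\omega\Phi'^2}{v}+\frac{2\Phi^2}{v^2}\right]
\simeq\frac{2}{v_*}\qquad(v_*\ll1).
\end{align}
Writing $\cA=-\int v_*\,d\cJ$, we see that the levels below
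$\zeta\ll\eta$ contribute $8dc\,\zeta$ to $S_\psi$. This is the Poisson
variance of the $2dc\,\zeta$ bonds per particle that distinguish states
at that distance, each of which adds two to $\sum_iz_i$.

\end{document}
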